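\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}
\title{Alternating quotients of virtually special groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an infinite group with a proper, cocompact, virtually special action on a $CAT(0)$ cube complex. We prove that the infinite index convex-cocompact subgroups of $G$ can be separated from finite sets in alternating quotients if and only if $G$ has no non-trivial finite normal subgroup and is neither virtually cyclic nor virtually a product of two infinite groups. In that case every sufficiently large degree can be used, and so can symmetric groups with any prescribed non-trivial sign character. The same conclusion holds for every irreducible Coxeter group which is neither finite nor affine.

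It follows that these Coxeter groups, and all non-elementary cubulated hyperbolic groups, surject onto all but finitely many alternating groups. This includes the fundamental groups of closed hyperbolic $3$-manifolds.
\end{abstract}

\section{Introduction}

A subgroup $H<G$ is \emph{separable} if every element outside $H$ stays outside the image of $H$ in some finite quotient of $G$. Finitely generated subgroups are separable in free groups \cite{Hall} and in surface groups \cite{Scott}, and convex-cocompact subgroups are separable in virtually special groups \cite{Haglund,HW}. These theorems say little about which finite quotients occur. Following \cite{Buran}, we call $H$ \emph{$\A$-separable} if for all $\gamma_1,\dots,\gamma_s\in G\setminus H$ there is a surjection $\varphi$ from $G$ to a finite alternating group with $\varphi(\gamma_i)\notin\varphi(H)$ for every $i$. Using symmetric groups instead defines \emph{$\mathcal S$-separability}.

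Wilton showed that finitely generated infinite index subgroups of non-abelian free groups are $\A$-separable \cite{Wilton}. Buran proved that infinite index convex-cocompact subgroups of a right-angled Coxeter group are $\A$-separable and $\mathcal S$-separable, provided that the defining graph has at least three vertices, has connected complement and is not discrete \cite{Buran}. He deduced $\A$-separability results for right-angled Artin groups and surface groups. Free products are treated by Tamburini and Wilson \cite{TW} and by Zhao and Zhang \cite{ZZ}. The proofs of Wilton and Buran use actions of prime degree.

A second line of work asks for all large degrees, without a subgroup to separate. Higman conjectured that every non-elementary Fuchsian group surjects onto all but finitely many alternating groups. After work of Conder \cite{Conder} and others, this was proved by Everitt \cite{Everitt} and again by Liebeck and Shalev \cite{LS}. Conder, Martin and Torstensson obtained the same conclusion for the Kleinian group of least covolume \cite{CMT}. We will prove a property which contains both kinds of statement.

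\begin{definition}
A subgroup $H<G$ is \emph{strongly $\A$-separable} if, for all $\gamma_1,\dots,\gamma_s\in G\setminus H$, every homomorphism $\chi:G\to\{\pm1\}$ and every sufficiently large $n$, there is an action of $G$ on $n$ points such that
\begin{enumerate}
\item the image of $G$ contains $A_n$, and each $g\in G$ acts with sign $\chi(g)$;
\item some point is fixed by $H$ and moved by every $\gamma_i$.
\end{enumerate}
\end{definition}

The image is $A_n$ if $\chi$ is trivial and $S_n$ otherwise. So such a subgroup is $\A$-separable, and it is $\mathcal S$-separable as soon as $G$ has a subgroup of index two.

\begin{letterthm}[Main Theorem]\label{A}
Let $G$ be an infinite group acting properly and cocompactly on a $CAT(0)$ cube complex. Suppose that its convex-cocompact subgroups are separable, as is the case if the action is virtually special. The following are equivalent.
\begin{enumerate}
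\item $G$ has no non-trivial finite normal subgroup, and no finite index subgroup of $G$ is cyclic or a direct product of two infinite groups.
\item The trivial subgroup is $\A$-separable.
\item Every infinite index convex-cocompact subgroup is strongly $\A$-separable.
\end{enumerate}
\end{letterthm}

The separability hypothesis is implied by (3), so the theorem determines exactly which cocompactly cubulated groups satisfy (3). Note that $\A$-separability need not pass to finite extensions \cite[Section 2.1]{Buran}, so the theorem cannot be proved by passing to a special subgroup of finite index.

A Coxeter group need not act cocompactly on its Niblo--Reeves cube complex, but the method still applies.

\begin{letterthm}\label{B}
Let $G$ be an irreducible Coxeter group of finite rank which is neither finite nor affine. Every infinite index subgroup which is convex-cocompact on the Niblo--Reeves complex is strongly $\A$-separable.

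Hence a Coxeter group of finite rank surjects onto all but finitely many alternating groups if it has an irreducible component of this kind, and onto only finitely many otherwise.
\end{letterthm}

In the right-angled case the Niblo--Reeves complex is the Davis--Moussong complex. We thus recover Buran's theorem in every large degree, together with the case of discrete graphs, which was left open in \cite{Buran}.

\begin{lettercor}\label{C}
Let $G$ be a non-elementary hyperbolic group acting properly and cocompactly on a $CAT(0)$ cube complex. Then $G$ surjects onto all but finitely many alternating groups. If $G$ has no non-trivial finite normal subgroup, then its infinite index quasiconvex subgroups are strongly $\A$-separable.
\end{lettercor}

\begin{lettercor}\label{D}
A closed hyperbolic $3$-manifold has a connected cover of degree $n$ with monodromy $A_n$ for every sufficiently large $n$. A finitely generated infinite index subgroup of its fundamental group is $\A$-separable if and only if it is not a virtual fibre.
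\end{lettercor}

\begin{lettercor}\label{E}
Let $G$ be a non-trivial finitely generated subgroup of a right-angled Artin group. The trivial subgroup is $\A$-separable in $G$ if and only if no two non-trivial normal subgroups of $G$, possibly equal, commute. In that case every sufficiently large degree can be used.
\end{lettercor}

We do not know whether (1) implies (2) for all finitely generated groups that virtually embed in a right-angled Artin group. Theorem \ref{relative} below covers such groups only under a geometric hypothesis.

To prove Theorem \ref{A} we cut finite covers along lifts of one hyperplane and reglue them. This is a version, in any dimension, of the joining of coset diagrams along handles used by Higman, Conder and Everitt. We formalise it with the edge labelling by which Haglund and Wise map special groups to right-angled Artin groups. We first build a finite $G$-set $\Omega_0$ with three handles, in which one point is distinguished from all others by the way its loops cross them. Regluing $m$ copies of $\Omega_0$ to a bounded number of further pieces gives a primitive action whose image has order at least $m!/2$, and is therefore alternating or symmetric. Finally we let these alternating groups act on subsets. This yields pieces of coprime sizes, with which we adjust the degree and the parity. The classification of finite simple groups is not used.

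\section{Preliminaries}

\subsection{$\A$-separability}

The following obstruction is a variant of those in \cite[Section 2.1]{Buran}.

\begin{lemma}\label{necessary}
Let $H<G$ be $\A$-separable of infinite index, and let $G_0<G$ have finite index. The surjections $\varphi:G\to A_n$ in the definition can be chosen with $n$ arbitrarily large and $\varphi(G_0)=A_n$. If $H$ is trivial, then non-trivial normal subgroups of $G_0$ are infinite and no two of them commute.
\end{lemma}

\begin{proof}
Add to the $\gamma_i$ the elements $g_j^{-1}g_k$ ($j\ne k$), where the $g_j$ represent many distinct cosets of $H$. This forces $n$ to be large. The normal core of $G_0$ maps to a normal subgroup of bounded index in the simple group $A_n$, hence onto $A_n$. If $H$ is trivial, we can also make $\varphi$ non-trivial on two given non-trivial normal subgroups of $G_0$. Both then map onto $A_n$.
\end{proof}

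We will also use Neumann's lemma: a group is not a finite union of cosets of infinite index subgroups \cite{Neumann}.

\subsection{Cube complexes}

We refer to \cite{CS,Haglund,HW} for background. Cube complexes are locally finite, distances and geodesics are combinatorial unless stated otherwise, and half-spaces are sets of vertices. The carrier $N(W)$ of a hyperplane $W$ is convex, and each of its edges is dual to $W$ or to a hyperplane crossing $W$. A group $K$ acting properly on a $CAT(0)$ cube complex is \emph{convex-cocompact} if it acts cocompactly on a non-empty convex subcomplex, called a \emph{core}.

Let $\Gamma$ act properly and cocompactly on a $CAT(0)$ cube complex $X$. We use the following facts.
\begin{itemize}
\item Every bounded neighbourhood of a core lies in a core. A finite index subgroup of the stabiliser of $W$ has core $N(W)$.
\item If all geodesics between points of an orbit of $K<\Gamma$ stay within a bounded distance of that orbit, then $K$ is convex-cocompact \cite[Theorem H]{Haglund}.
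\item If the action is virtually special, then convex-cocompact subgroups are separable \cite[Corollary 7.9]{HW}.
\end{itemize}

\begin{definition}[Strong skewering]
Two disjoint hyperplanes are \emph{strongly separated} if no hyperplane crosses both \cite{BC}. An automorphism $f$ \emph{strongly skewers} a half-space $\fh$ if $f\fh\subset\fh$ and the hyperplanes bounding $\fh$ and $f\fh$ are strongly separated.
\end{definition}

Caprace and Sageev prove the following \cite{CS}. Collapsing the inessential hyperplanes of $X$ gives its \emph{essential core}, on which $\Gamma$ acts properly, cocompactly and essentially (Proposition 3.5). The decomposition into irreducible factors is canonical (Proposition 2.6). If $X$ is unbounded and irreducible, and $\Gamma$ acts essentially without a fixed point at infinity, then some element strongly skewers a half-space (the Irreducibility Criterion and the Double Skewering Lemma).

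\subsection{Right-angled Artin groups}

Let $A(\Delta)$ be the right-angled Artin group on a finite graph $\Delta$, and let $X_\Delta$ be the universal cover of its Salvetti complex. Hyperplanes of $X_\Delta$ are labelled by vertices of $\Delta$, and crossing hyperplanes have distinct, adjacent labels. A \emph{standard subgroup} is one generated by a set of vertices.

\begin{lemma}\label{raag}
Suppose that $|\Delta|\ge2$, that $\Delta^c$ is connected, and that $N<A(\Delta)$ is not conjugate into a proper standard subgroup. Then some element of $N$ strongly skewers a half-space of $X_\Delta$.
\end{lemma}

\begin{proof}
By \cite[Theorem 6.16]{MO}, some element of $N$ is not conjugate into a proper standard subgroup. It is conjugate to a cyclically reduced word $w$ involving every generator. Take a closed walk in $\Delta^c$ through all vertices. Along the geodesic labelled by the powers of $w$, choose edges whose labels follow this walk, the last edge being a translate of the first by some $w^j$. Consecutive dual hyperplanes are disjoint, so the corresponding half-spaces are nested. A hyperplane crossing the first and the last would cross all of them, including one with its own label. So $w^j$ strongly skewers a half-space.
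\end{proof}

\subsection{Permutation groups}

Actions on sets, other than the action on a cube complex, are on the right.

\begin{theorem}[Praeger--Saxl \cite{PS}]\label{PS}
A primitive subgroup of $S_n$ which does not contain $A_n$ has order less than $4^n$.
\end{theorem}

\begin{lemma}\label{random}
Let $w$ be a non-trivial reduced word in two letters and let $b\ge0$. For all large $m$ there are generators $\sigma_1,\sigma_2$ of $A_m$ such that $w(\sigma_1,\sigma_2)$ moves more than $b$ points.
\end{lemma}

\begin{proof}
Two random elements generate $A_m$ with probability tending to $1$ \cite{Dixon}. Follow a given point along $w$, revealing values of $\sigma_j^{\pm1}$ as they are needed. Until a point is repeated, each step reveals a new value, uniformly distributed among at least $m-|w|$ points. So $w$ fixes the given point with probability $O(|w|^2/m)$. Apply this to more than $b$ fixed choices of point.
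\end{proof}

\section{The Main Theorem and its consequences}

All the results of the introduction follow from a version of the Main Theorem for subgroups, which is proved in Sections \ref{proof} and \ref{parity}.

\begin{theorem}\label{relative}
Let $\Gamma$ act properly and cocompactly on a $CAT(0)$ cube complex $X$, with all convex-cocompact subgroups separable. Let $G<\Gamma$ be finitely generated. Suppose that $G$ is not virtually cyclic, normalises no non-trivial finite subgroup of $\Gamma$, and contains an element which strongly skewers a half-space.

Let $H<G$ be convex-cocompact and of infinite index in $G$, let $\gamma_1,\dots,\gamma_s\in G\setminus H$, and let $\chi:\Gamma\to\{\pm1\}$ be a homomorphism. For every sufficiently large $n$ there is an action of $G$ on $n$ points, with sign character $\chi|_G$ and image containing $A_n$, in which some point is fixed by $H$ and moved by every $\gamma_i$.
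\end{theorem}

\begin{proof}[Proof of Theorem \ref{A}]
Clearly (3) implies (2), and (2) implies (1) by Lemma \ref{necessary}. Assume (1). The collapse onto the essential core is an equivariant quasi-isometry under which images and preimages of convex subcomplexes are convex. It does not change the convex-cocompact subgroups, so we may assume that the action on the complex $X$ is essential. By Theorem \ref{relative} with $\Gamma=G$, it suffices to show that $G$ fixes no point at infinity and that $X$ is irreducible.

Suppose that $G$ fixes the endpoint of a $CAT(0)$ geodesic ray. Choose distinct $g_n\in G$ which take a base point uniformly close to the ray. For each element $a$ of a finite generating set, the conjugates $g_n^{-1}ag_n$ lie in a finite set. So some $g_ng_{n'}^{-1}\neq1$ is central. It has infinite order by (1), and therefore generates a direct factor of a finite index subgroup \cite[Theorem II.6.12]{BH}. This contradicts (1).

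Suppose that $X$ is reducible. A finite index subgroup $G_0$ preserves a decomposition $X=X_1\times X_2$ with unbounded factors. We argue as in \cite{CKRW}. Fix a vertex $(v_1,v_2)$ and a finite symmetric generating set $S$ of $G_0$. The stabiliser $K<G_0$ of $v_1$ acts cocompactly on $\{v_1\}\times X_2$. So does the finite index subgroup $K'<K$ fixing $Sv_1$ pointwise, which is therefore separable. Choose a finite index normal subgroup $N$ of $G_0$ with $N\cap K\subset K'$, and with trivial intersection with the finite stabiliser of $(v_1,v_2)$. Then $N_2=N\cap K$ is normalised by $S$. So it is normal in $G_0$, fixes $G_0v_1$ pointwise and acts cocompactly on $X_2$. Define $N_1$ symmetrically. These infinite normal subgroups intersect trivially, and the orbit of $(v_1,v_2)$ under $N_1\times N_2$ is $N_1v_1\times N_2v_2$. Hence $N_1\times N_2$ has finite index, contradicting (1).
\end{proof}

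\begin{proof}[Proof of Theorem \ref{B}]
Let $X$ be the Niblo--Reeves complex \cite{NR}. The chambers form a free orbit $Go$ of vertices, and the hyperplanes are the walls. Two distinct walls cross exactly when their reflections generate a finite group. Let $B$ be the Tits form. By \cite{BdlH}, every finite index subgroup of $G$ acts irreducibly on the geometric representation modulo the radical of $B$, a space of dimension at least $3$. In particular $G$ is not virtually cyclic. We claim:
\begin{quote}
$(\ast)$ If $N<G$ has finite index and $V,V'$ are walls, then some $N$-translate of $V$ is disjoint from $V'$.
\end{quote}
Otherwise, let $\alpha,\alpha'$ be the corresponding roots. Finite subgroups of $G$ have bounded order, so $B(g\alpha,\alpha')$ takes finitely many values for $g\in N$. It is then constant on a finite index subgroup $N'$ with connected Zariski closure. The span of the vectors $g\alpha-\alpha$, $g\in N'$, is $N'$-invariant and orthogonal to $\alpha'$, so it vanishes modulo the radical. Thus $N'$ fixes a non-zero vector of the quotient, a contradiction.

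By $(\ast)$, wall stabilisers have infinite index. Also every wall is skewered by an element of any given finite index subgroup, namely a power of the product of the reflections in two disjoint walls.

By \cite{HWCox} there is a torsion-free normal subgroup $N$ of finite index such that $N\backslash X$ is special. Let $\Delta$ be the finite crossing graph of the hyperplanes of $N\backslash X$. Labelling edges by these hyperplanes embeds $X$ as a convex subcomplex of $X_\Delta$, with $o$ as the identity vertex \cite[Theorem 4.2]{HW}. The group $G$ permutes the co-oriented hyperplanes of $N\backslash X$. This defines a surjection $g\mapsto q_g$ onto a finite group $Q$ of automorphisms of $A(\Delta)$ which permute the generators and their inverses. Put $\Gamma=A(\Delta)\rtimes Q$. It acts properly, cocompactly and virtually specially on $X_\Delta$.

If $a_g$ is the label of a path from $o$ to $go$, then $g\mapsto(a_g,q_g)$ is a homomorphism $G\to\Gamma$ for which $X\subset X_\Delta$ is equivariant. It is injective because $G$ acts faithfully on $X$, and it takes $N$ into $A(\Delta)$. A homomorphism $\chi:G\to\{\pm1\}$ assigns to each wall the sign of its reflection, and $\chi(g)$ is the product of the signs of the walls separating $o$ from $go$. These signs depend only on the labels and are $Q$-invariant, so $\chi$ extends to $\Gamma$.

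If $\Delta$ were a join, $X$ would be a product and $(\ast)$ would fail. We have $|\Delta|\geq 2$ because $N$ is not cyclic. Since $N$ skewers hyperplanes of every label, it is not conjugate into a proper standard subgroup. So Lemma \ref{raag} gives a strongly skewering element.

Now let $\rho$ lie in a finite subgroup of $\Gamma$ normalised by $G$. It commutes with a finite index subgroup of $G$, so it moves the points of $Go$ by at most some constant $\mu$. Let $\fk$ be a half-space of $X_\Delta$ bounded by a wall $V$ of $X$. A chamber farther than $\mu$ from $N(V)$ lies in $\fk$ if and only if it lies in $\rho\fk$, and there are such chambers on both sides of $V$. So $\rho V$ is a wall of $X$, and $\fk\cap\rho\fk$ and $\fk^c\cap\rho\fk^c$ are non-empty. As $\rho$ has finite order, $\fk$ and $\rho\fk$ are not strictly nested.

If $\rho\fk\neq\fk$, then $V$ and $\rho V$ therefore cross, and their reflections generate a finite group. The chambers in $\fk\setminus\rho\fk$ contain a fundamental domain for this group, and lie within $\mu$ of $N(V)$. Hence $Go$ lies in a bounded neighbourhood of finitely many walls, and $G$ is a finite union of cosets of wall stabilisers. This contradicts Neumann's lemma. So $\rho$ preserves every co-oriented wall and has trivial image in $Q$. As $A(\Delta)$ is torsion-free, $\rho=1$.

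Theorem \ref{relative} now gives the first assertion. For the second, a Coxeter group surjects onto each of its irreducible components, and it is virtually abelian if all of them are finite or affine.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The action is virtually special \cite{Agol}, and quasiconvex subgroups are convex-cocompact \cite[Theorem H]{Haglund}. So Theorem \ref{A} gives the second assertion. In general, $G$ is residually finite, so its quotient by the maximal finite normal subgroup shares a finite index subgroup with $G$. A hyperbolic group which is virtually cocompactly cubulated is cocompactly cubulated \cite[Lemma 7.14]{Wise}. We may therefore apply the second assertion to this quotient.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
The fundamental group $G$ is cocompactly cubulated \cite{BW}. By the tameness and covering theorems, a finitely generated subgroup $H$ is quasiconvex or a virtual fibre; see \cite[Chapter 4]{AFW}. Corollary \ref{C} gives the covers and deals with the quasiconvex case. A virtual fibre $H$ contains a subgroup $H_0$ which is normal in a finite index subgroup $G_0<G$, with $G_0/H_0\cong\mathbb Z$. If $\varphi(G_0)=A_n$ and $n\ge5$, then $\varphi(H_0)=A_n$. By Lemma \ref{necessary}, $H$ is not $\A$-separable.
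\end{proof}

\begin{proof}[Proof of Corollary \ref{E}]
Necessity follows from Lemma \ref{necessary}. Conversely, $G$ is torsion-free and non-abelian, so it is not virtually cyclic. Embed $G$ in $A(\Delta)$ with $|\Delta|$ least. Then $|\Delta|\ge2$, and $G$ is not conjugate into a proper standard subgroup. If $\Delta$ were a join, the kernels of the two projections would be commuting normal subgroups of $G$, non-trivial by minimality. So Lemma \ref{raag} and Theorem \ref{relative} apply with $\Gamma=A(\Delta)$.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}

From now on $\Gamma$, $X$, $G$ and $\chi$ are as in Theorem \ref{relative}. Let $f_0\in G$ strongly skewer the half-space $\fh$ bounded by the hyperplane $W$. Put $\fh_n=f_0^n\fh$, and fix a vertex $o\in N(W)\setminus\fh$.

\subsection{Basic half-spaces}

This subsection and the next adapt familiar ping-pong arguments to our needs; compare \cite{CS,Gitik}.

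\begin{definition}[Basic half-space, interior]
A half-space is \emph{basic} if it is $g\fh$ for some $g\in G$. For each basic half-space $\fa$ we fix such a $g$. The \emph{centre} of $\fa$ is $go$, and its \emph{interior} is the basic half-space $\fa^\circ=g\fh_2$.
\end{definition}

\begin{lemma}\label{neck}
There is a constant $r$ such that every geodesic from $\fh^c$ to $\fh_2$ passes within $r$ of $o$. So every geodesic from $\fa^c$ to $\fa^\circ$ passes within $r$ of the centre of $\fa$.
\end{lemma}

\begin{proof}
Such a geodesic contains a vertex $z\in N(f_0W)\setminus\fh_1$, lying between a vertex of $N(W)$ and a vertex of $N(f_0^2W)$. Let $z'$ arise in this way from another geodesic. A hyperplane $V$ separating $z$ from $z'$ crosses $f_0W$, so each of $N(W)$ and $N(f_0^2W)$ lies on one side of $V$. If these sides were the same, that side would contain $z$ and $z'$ by convexity. So $V$ is one of the finitely many hyperplanes separating $N(W)$ from $N(f_0^2W)$.
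\end{proof}

\begin{lemma}\label{comm}
The subgroup $M=\{d\in\Gamma: d\langle f_0\rangle d^{-1}\cap\langle f_0\rangle\ne1\}$ is virtually cyclic. If $d\in\Gamma\setminus M$, then $d\fh_n\cap\fh_n=\emptyset$ and $d\fh_{-n}^c\cap\fh_{-n}^c=\emptyset$ for all large $n$.
\end{lemma}

\begin{proof}
Suppose that $d\fh_n$ meets $\fh_n$ for every $n$. Choose $j_0$ with $do\notin\fh_{j_0}$, and take a geodesic from $do$ to $d\fh_n\cap\fh_n$. It passes within $r$ of $df_0^jo$ for $0\le j\le n-2$. So an initial segment, whose length tends to infinity with $n$, lies within $r'$ of $d\langle f_0\rangle o$, where $r'$ is independent of $d$ and $n$. The geodesic also passes within $r$ of $f_0^jo$ for $j_0\le j\le n-2$. Letting $n$ tend to infinity, we obtain $f_0^{-j}d\in\Sigma\langle f_0\rangle$ for all $j\ge j_0$, where $\Sigma$ is the finite set of elements moving $o$ by at most $r+r'$. Two values of $j$ give the same element of $\Sigma$, so $d\in M$. This proves the assertion about $\fh_n$. The other is symmetric, with $(f_0^{-1},\fh^c)$ in place of $(f_0,\fh)$.

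Comparing translation lengths shows that the elements $d$ commuting with a positive power $f_0^a$ form a subgroup of index at most two in $M$. For such a $d$, the set $d\fh_n\cap\fh_n$ contains $df_0^{aj}o$ for large $j$. By the above, $d\in\langle f_0\rangle(\Sigma\cap M)\langle f_0\rangle$, which is a finite union of cosets of $\langle f_0\rangle$.
\end{proof}

\begin{lemma}\label{basic}
Let $\fa$ and $\fb$ be basic.
\begin{enumerate}
\item Some $g\in G$ satisfies $g\fa^c\subset\fb$.
\item Each of $\fa$ and $\fa^c$ contains any finite number of pairwise disjoint basic half-spaces.
\item If $1\ne d\in\Gamma$, then $\fa$ contains a basic half-space disjoint from its $d$-translate.
\item If $f\in G$ and $f\fb\subset\fb^\circ$, then $\langle f\rangle$ is convex-cocompact. Every coset of a finite index normal subgroup of $G$ contains an element generating an infinite convex-cocompact subgroup.
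\end{enumerate}
\end{lemma}

\begin{proof}
The subgroup $G\cap M$ has infinite index in $G$, and $G$ is transitive on basic half-spaces.

(1) If $g\in G\setminus M$, then $g\fh_{-n}^c\subset\fh_{-n}$ for large $n$. Now use transitivity.

(2) If $g_0,\dots,g_k\in G$ lie in distinct cosets of $M$, then the $g_i\fh_n$ are pairwise disjoint for large $n$. Transitivity gives the claim for $\fa^c$, and (1) gives it for $\fa$.

(3) For $g\in G\setminus M$ the group $M\cap gMg^{-1}$ is finite. So $\bigcap_{g\in G}gMg^{-1}$ is finite and normalised by $G$, hence trivial, and finitely many conjugates $g_iMg_i^{-1}$ already intersect trivially. Choose $g_0\in G$ outside all $g_iM$. For large $n$, every $g_i\fh_n$ lies in $(g_0\fh_n)^c$, so by (1) some $k\in G$ takes all of them into $\fa$. For some $i$ we have $(kg_i)^{-1}d\,kg_i\notin M$. Then $kg_i\fh_{n'}$ is as required for large $n'$.

(4) Take $v\in\fb\setminus f\fb$. For $0<j<n$, a geodesic from $v$ to $f^nv$ runs from outside $f^j\fb$ into $f^j(\fb^\circ)$. By Lemma \ref{neck} it stays uniformly close to $\langle f\rangle v$, which proves the first claim. Given $a\in G$, Lemma \ref{comm} provides basic half-spaces $\fb=\fh_n$ and $\fa=g_0\fh_n$ such that $\fa$ misses both $\fb$ and $a^{-1}\fb$. Choose $k\in G$ with $k\fa^c\subset a^{-1}(\fb^\circ)$. All positive powers of $k$ have the same property, so $f=ak^j$ satisfies $f\fb\subset\fb^\circ$ for all $j\geq1$. For suitable $j$ it lies in the required coset of $a$.
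\end{proof}

\subsection{Combining subgroups}

\begin{definition}[Small subgroup]
A subgroup $K<\Gamma$ is \emph{small} if it is convex-cocompact and $K\cap G$ has infinite index in $G$.
\end{definition}

A convex-cocompact $K$ is small if $Ko$ misses a basic half-space $g\fh$, because the points $gf_0^no$ then leave every bounded neighbourhood of $Ko$.

\begin{lemma}\label{free}
Let $K$ be small with core $Y$, and let $D\subset G$ be finite. There is a basic $\fb$ with $d\fb\cap Y=\emptyset$ for all $d\in D$. Any such $\fb$ contains a basic $\fa$ such that the half-spaces $k\fa$, $k\in KD$, are pairwise disjoint and miss $Y$.
\end{lemma}

\begin{proof}
Fix pairwise disjoint basic half-spaces $\fp_0,\dots,\fp_{|D|}$. By Lemma \ref{neck}, a convex subcomplex meeting two of their interiors comes within some fixed distance $r_1$ of $o$. For $d\in D$, the elements $g\in G$ with $go$ within $r_1$ of $d^{-1}Y$ form finitely many cosets of $d^{-1}(K\cap G)d$. By Neumann's lemma, some $go$ is farther than $r_1$ from every $d^{-1}Y$. Each $d^{-1}Y$ then meets at most one $g(\fp_i^\circ)$, so one of these can serve as $\fb$.

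Let $\fb$ be as in the statement, with centre $c$. The vertices $kc$, $k\in KD$, lie at bounded distance from $Y$. Suppose that $v\in k(\fb^\circ)\cap d(\fb^\circ)$, with $k\in KD$ and $d\in D$. A geodesic from $v$ to the nearest vertex $y$ of $Y$ passes within $r$ of both $kc$ and $dc$. Each vertex of this geodesic is as far from $y$ as from $Y$, so $kc$ and $dc$ are at bounded distance from each other. By properness there are finitely many such pairs $(k,d)$. Shrink $\fb^\circ$ by applying Lemma \ref{basic}(3) to each non-trivial $d^{-1}k$ in turn.
\end{proof}

\begin{lemma}\label{pingpong}
Let $K,L<\Gamma$ be convex-cocompact, and let $Y\ni o$ be a core for $K$. Let $P$ be a finite union of basic half-spaces and $P^\circ$ the union of their interiors. Suppose that the sets $hP$, $h\in K$, are pairwise disjoint and miss $Y$, and that $l(P^c)\subset P^\circ$ for all $1\ne l\in L$. Then $\langle K,L\rangle$ is convex-cocompact. Moreover, let $k=h_0l_1h_1\cdots l_nh_n$ with $n\ge1$, $h_i\in K$ and $l_i\in L$, where only $h_0$ and $h_n$ may be trivial. Then
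\[kY\subset h_0l_1(P^c)\subset h_0P^\circ.\]
\end{lemma}

\begin{proof}
Non-trivial elements of $K$ take $P$ into $P^c$, so the inclusions follow by induction on $n$. For $p=h_0l_1\cdots h_{i-1}$ with $1\le i\le n$, the same induction gives $p^{-1}o\notin P$ and $p^{-1}ko\in P^\circ$. By Lemma \ref{neck}, a geodesic from $o$ to $ko$ passes uniformly close to $po$. Applying this to $k^{-1}$ shows that it also passes uniformly close to $pl_io$. It is therefore covered by subsegments, each having both endpoints uniformly close to a translate of $Ko$ or of $Lo$ by an element of $\langle K,L\rangle$. Since bounded neighbourhoods of cores lie in cores, the geodesic stays uniformly close to $\langle K,L\rangle o$.
\end{proof}

\begin{proposition}\label{combine}
Let $K_1,K_2$ be small and let $D\subset\Gamma$ be finite. There is $g\in G$ such that $K=\langle K_1,gK_2g^{-1}\rangle$ is small and the following hold for all $d,d'\in D$.
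\begin{enumerate}
\item If $K_1d\ne K_1d'$, then $Kd\ne Kd'$. If $K_2d\ne K_2d'$, then $Kgd\ne Kgd'$. In all cases $Kd\ne Kgd'$.
\item If $d\in G\setminus K_1$ and $1\ne l\in gK_2g^{-1}$, then $Kdl\ne Kd'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that $1\in D$, and choose cores $Y_i\supset Do$ for $K_i$. Let $\fa_i$ be given by Lemma \ref{free} for $K_i$, $Y_i$ and $D\cap G$. By Lemma \ref{basic}(2) we may shrink $\fa_1$ so that some basic half-space misses $Y_1\cup K_1\fa_1$. Choose $g\in G$ with $g(\fa_2^\circ)^c\subset\fa_1^\circ$, and put $L=gK_2g^{-1}$. For $1\ne h\in K_2$,
\[ghg^{-1}(\fa_1^c)\subset gh\fa_2\subset g\fa_2^c\subset\fa_1^\circ.\]
So Lemma \ref{pingpong} applies to $K_1$ and $L$ with $P=\fa_1$. Hence $K$ is convex-cocompact, and $kY_1\subset K_1\fa_1$ for $k\in K\setminus K_1$. In particular $K$ is small.

If $d'=kd$ with $k\in K$, then $kY_1$ meets $Y_1$, so $k\in K_1$. This proves the first claim of (1). The second is symmetric, as $g^{-1}(\fa_1^\circ)^c\subset\fa_2^\circ$. The set $gY_2$ is $L$-invariant and lies in $\fa_1$, so the same ping-pong gives $kgY_2\subset K_1\fa_1$ for all $k\in K$. As $do\in Y_1$, this proves the third claim. For (2), we have $dlo\in d\fa_1$, whereas $Kd'o\subset Y_1\cup K_1\fa_1$. These sets are disjoint.
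\end{proof}

Separability will always be used in the following form. If $K$ is convex-cocompact and $D$ is finite, there is a finite index subgroup $\widehat K>K$ of $\Gamma$ such that distinct cosets $Kd$, $d\in D$, give distinct cosets $\widehat Kd$.

\subsection{Regluing}

Put
\[C=\operatorname{Stab}_\Gamma(\fh)\cap\ker\chi,\qquad E=\{g\in\Gamma\setminus C: gW\text{ equals or crosses }W\}.\]
The group $C$ has core $N(W)$ and contains no non-trivial power of $f_0$, so it is small. By cocompactness, $E=CD_EC$ for a finite set $D_E\subset E$. Write $C_G=C\cap G$ and $E_G=E\cap G$. For $g\in G$, let $\W(g)\subset G$ be a set of representatives for the finitely many cosets $kC_G$ such that $kW$ separates $o$ from $go$. We always represent $C_G$ by $1$.

\begin{definition}[Handles]
A subset $U$ of a $G$-set $\Omega$ is a \emph{set of handles} if $C_G$ fixes $U$ pointwise and $Ue\cap U=\emptyset$ for all $e\in E_G$. A point $u$ is a \emph{handle} if $\{u\}$ is a set of handles.
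\end{definition}

In the cover corresponding to $\Omega$, handles represent disjoint embedded lifts of $W$. In a $\Gamma$-set it suffices to check that $C$ fixes $U$ pointwise and that $Ud\cap U=\emptyset$ for $d\in D_E$.

Let $t$ be a permutation of $\Omega$ supported in a set of handles $U$. For $k\in G$ put $t_k=ktk^{-1}$, a permutation of $\Omega$ supported in $Uk^{-1}$. It depends only on $kC_G$. If $k^{-1}k'\in E_G$, then $t_k$ and $t_{k'}$ have disjoint supports.

Label each oriented edge of $X$ by the product of the $t_k^{\pm1}$ over the cosets $kC_G$ with $kW$ dual to the edge. The exponent is $+1$ if the edge enters $k\fh$, and $-1$ otherwise. The factors commute. Opposite edges of a square have equal labels, and adjacent ones have commuting labels. As $X$ is simply connected, the product of the labels along a path from $v$ to $v'$ is a permutation $\tau(v,v')$ depending only on $v$ and $v'$. For $g\in G$ we have $\tau(gv,gv')=g\tau(v,v')g^{-1}$. Consequently
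\[\omega\ast g=\omega\,\tau(o,go)\,g\]
is a new action of $G$ on $\Omega$. We denote it by $\Omega^t$ and call it the \emph{regluing} of $\Omega$ by $t$.

\begin{lemma}\label{reglue}
\begin{enumerate}
\item If $\omega k\notin U$ for all $k\in\W(g)$, then $\omega\ast g=\omega g$.
\item Let $\Omega$ be finite. If $t$ is even, then $\Omega$ and $\Omega^t$ have the same sign character. If $t$ and $t'$ are supported in $U$ and differ at $b$ points, then the actions of $g$ on $\Omega^t$ and $\Omega^{t'}$ differ at no more than $b|\W(g)|$ points.
\item $U$ is a set of handles in $\Omega^t$.
\item A subset invariant under $t$ and under the new action is invariant under the old action.
\end{enumerate}
\end{lemma}

\begin{proof}
Computed along a geodesic, $\tau(o,go)$ has one factor $t_k^{\pm1}$ for each $k\in\W(g)$. This gives (1) and (2).

For $v\in N(W)$, each factor of $\tau(o,v)$ is $t^{\pm1}$ or some $t_k^{\pm1}$ with $k\in E_G$. So $\tau(o,v)$ preserves $U$ and commutes with $t$. If $v\notin\fh$, it fixes $U$ pointwise. Taking $v=co$ shows that each $c\in C_G$ still fixes $U$ pointwise. For $e\in E_G$, choose $v\in N(W)\cap N(eW)$. Then
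\[\tau(o,eo)\,e=\tau(o,v)\,e\,\tau(e^{-1}v,o).\]
The outer factors preserve $U$, and $e$ moves $U$ off itself. This proves (3).

For (4), let $O$ be such a subset and put $O_v=O\tau(o,v)$. Invariance under the new action gives $O_{gv}=O_vg^{-1}$. The set $O_v$ is $t$-invariant for $v\in N(W)$, so it is $t_k$-invariant for $v\in N(kW)$. Hence $O_v$ does not change along any edge, and $O=O_{go}=Og^{-1}$.
\end{proof}

\begin{definition}[Piece]
A \emph{piece} is a finite transitive $G$-set $Z$ with a chosen handle $z$.
\end{definition}

\begin{lemma}\label{piece}
Let $H<G$ be small and let $\gamma_1,\dots,\gamma_s\in G\setminus H$. There are a piece $(Z,z)$ and a point $y\in Z$ with the following property. In any regluing of a $G$-set containing $Z$, along a set of handles meeting $Z$ only in $z$, the point $y$ is fixed by $H$ and moved by every $\gamma_i$.
\end{lemma}

\begin{proof}
Let $S$ consist of the $\gamma_i$ and a finite generating set of $H$. Apply Proposition \ref{combine} to $H$ and $C$, with $D$ containing $1$, $S$, $D_E$ and $\W(a)$ for all $a\in S$. Separability then gives a finite index subgroup $\widehat K$ containing $H$ and $gCg^{-1}$, with the following properties. The point $z=\widehat Kg$ is a handle. The point $y=\widehat K$ is moved by every $\gamma_i$. Finally, $yk\ne z$ for all $k\in\W(a)$ and $a\in S$. Let $Z$ be the $G$-orbit of $y$, and apply Lemma \ref{reglue}(1).
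\end{proof}

\subsection{The base}

Let $\Omega_0$ be a $G$-set with a set of three handles $U_0=\{u_1,u_2,u_3\}$, and let $\Lambda$ be a set with an action of the free group $F_2=\langle a_1,a_2\rangle$. Let $G$ act on $\Omega_0\times\Lambda$ through the first factor. Reglue by the permutation $t_0$ which takes $(u_j,\lambda)$ to $(u_j,\lambda a_j)$ for $j=1,2$ and fixes all other points. The new action has the form
\[(\omega,\lambda)\ast g=(\omega g,\ \lambda\,\psi(\omega,g)).\]
Here $\psi(\omega,g)\in F_2$ has a letter $a_j^{\pm1}$ for each $k\in\W(g)$ with $\omega k=u_j$, and does not depend on $\Lambda$. Taking $\Lambda=F_2$ shows that $\psi(\omega,gh)=\psi(\omega,g)\psi(\omega g,h)$.

\begin{proposition}\label{base}
There are a finite transitive $G$-set $\Omega_0$ with a set of three handles $U_0=\{u_1,u_2,u_3\}$, a point $x\in\Omega_0$, and elements $f,f_1,f_2,g_*\in G$ with the following properties.
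\begin{enumerate}
\item We have $fo\in\fh$. For each $i$, $u_if=u_i$, and $u_ik\notin U_0$ for all $k\in\W(f)\setminus\{1\}$.
\item For $j=1,2$, we have $xf_j=x$, and exactly one $k\in\W(f_j)$ has $xk\in U_0$. This $k$ satisfies $xk=u_j$ and $f_jo\in k\fh$.
\item The element $g_*$ acts trivially on $\Omega_0$, and $\psi(\omega,g_*)\neq1$ if and only if $\omega=x$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: one handle.} The half-spaces $\fh_{-1}^c$ and $\fh_1$ miss the core $Y=N(W)$ of $C$. By Lemmas \ref{basic}(2) and \ref{free}, there are basic $\fa\subset\fh_{-1}^c$ and $\fb\subset\fh_1$, each with pairwise disjoint $C$-translates. As $C$ preserves $\fh$, the $C$-translates of $P=\fa\cup\fb$ are pairwise disjoint too. After shrinking $\fb$, some basic half-space misses $Y\cup CP$.

Choose $f\in G$ with $f(\fa^\circ)^c\subset\fb^\circ$. Then $f^n(P^c)$ lies in $\fb^\circ$ for $n>0$ and in $\fa^\circ$ for $n<0$. By Lemmas \ref{basic}(4) and \ref{pingpong}, $K_1=\langle C,f\rangle$ is small, and $kY$ misses $Y$ for $k\in K_1\setminus C$. In particular $K_1\cap E=\emptyset$.

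We claim that $kW$ does not separate $o$ from $fo$ if $k\in K_1\setminus C$. Write $k=c_0f^{n_1}c_1\cdots$ as in Lemma \ref{pingpong}. The carrier $kY$ lies in $c_0\fb$ if $n_1>0$, and in $c_0\fa$ if $n_1<0$. A hyperplane whose carrier lies in a half-space cannot separate two vertices outside that half-space. Since $o\notin CP$ and $fo\in\fb$, separation forces $c_0=1$ and $n_1>0$. Then $f^{-1}kW$ separates $f^{-1}o\in\fa$ from $o$. As $W$ does not, $f^{-1}k\notin C$, and the same reasoning shows that the word for $f^{-1}k$ begins with a negative power of $f$. But it begins with a positive power of $f$ or with $c_1\neq1$. This proves the claim. Thus $K_1$ misses the finite set $D_1=D_E\cup(\W(f)\setminus\{1\})$.

\emph{Step 2: three handles.} Two applications of Proposition \ref{combine} give a small subgroup $K_2$ and $g_1=1,g_2,g_3\in G$ such that $g_iK_1g_i^{-1}<K_2$, the cosets $u_i=K_2g_i$ are distinct, and $u_id\ne u_j$ for all $i,j$ and all $d\in D_1$. So in $K_2\backslash\Gamma$ the $u_i$ form a set of handles $U_0$ satisfying (1). Let $x$ be the trivial coset.

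Consider the hyperplanes $kW$ with $k\in G$ and $xk\in U_0$. Distinct cosets $kC_G$ give disjoint hyperplanes, since $U_0$ is a set of handles. They are the edges of a tree whose vertices are the complementary regions, and $K_2\cap G$ acts on this tree. By (1), the edge $kW$ joins the region of $ko$ to the region of $kfo$. These regions lie in one orbit, because $kfk^{-1}\in K_2\cap G$. So $K_2\cap G$ is transitive on regions. For $j=1,2$ we can therefore choose $k$ with $xk=u_j$ and with $ko$ in the region of $o$. Then $f_j=kfk^{-1}$ satisfies (2).

Properties (1) and (2) and the handle condition say that certain elements fix $x$ and that finitely many cosets are distinct. So there is a finite set $D_2$ such that they persist in $K\backslash\Gamma$ whenever $K>K_2$ and distinct cosets $K_2d$, $d\in D_2$, give distinct cosets $Kd$.

\emph{Step 3: the finite set.} Put $\ell=2|\W(f_1)|+2|\W(f_2)|$. Let $D_3\subset G$ be the finite set of products $g_ik^{-1}w$, where $i\in\{1,2\}$, $k\in\W(f_1)\cup\W(f_2)$, and $w$ is a word of length at most $\ell$ in $f_1^{\pm1},f_2^{\pm1}$. Apply Proposition \ref{combine} to $K_2$ and an infinite cyclic convex-cocompact subgroup of $G$, with $D=D_2\cup D_3$. Then use separability, and let $\Omega_0$ be the $G$-orbit of the trivial coset $x$ in the resulting finite $\Gamma$-set. It satisfies (1) and (2). By Proposition \ref{combine}(2) we may also arrange that some $l\in G$ fixes $x$ and satisfies
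\begin{equation}\label{escape}
\omega l\notin xD_3\quad\text{for all }\omega\in xD_3\setminus\{x\}.
\end{equation}

\emph{Step 4: the element $g_*$.} Let $N$ be the kernel of the action on $\Omega_0$. Each $\psi(\omega,\cdot)$ is a homomorphism on $N$. Its kernel $L_\omega$ satisfies $L_{\omega g}=g^{-1}L_\omega g$. Hence
\[B=\{\omega\in\Omega_0:L_\omega\subset L_x\}\]
is invariant under the stabiliser of $x$. We will show that $B=\{x\}$.

By (2), $\psi(x,f_j)=a_j$, so $\psi(x,\cdot)$ maps $F=\langle f_1,f_2\rangle$ isomorphically onto $F_2$. In the Schreier graph of $F$ on $\Omega_0$, mark the edge from $\omega$ to $\omega f_j$ if $\psi(\omega,f_j)\ne1$. A marked edge starts at some $xg_ik^{-1}$ with $i\in\{1,2\}$ and $k\in\W(f_j)$, so at most $\ell$ edges are marked.

Consider a component of this graph contained in $B$, with $\nu$ vertices and $2\nu$ edges. A cycle of unmarked edges would give $\omega\in B$ and $1\ne g\in F$ with $\omega g=\omega$ and $\psi(\omega,g)=1$. A power of $g$ would then lie in $L_\omega\setminus L_x$, which is impossible. So the unmarked edges form a forest, and the component has more than $\nu$ marked edges. It therefore contains a marked edge and has fewer than $\ell$ vertices. This shows that $B\subset xD_3$. Since $B$ is $l$-invariant, \eqref{escape} gives $B=\{x\}$.

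The group $\psi(x,N)$ has finite index in $F_2$, so it is free and non-abelian. For $\omega\ne x$, the group $\psi(x,L_\omega)$ is a non-trivial normal subgroup of it. Two such subgroups never commute, and $[L,L']\subset L\cap L'$ for normal subgroups $L,L'$ of $N$. By induction, $\bigcap_{\omega\ne x}L_\omega$ has non-trivial image under $\psi(x,\cdot)$. Choose $g_*$ in this intersection with $\psi(x,g_*)\ne1$.
\end{proof}

\subsection{Alternating or symmetric actions}

Fix the data of Proposition \ref{base} and put $q=|\Omega_0|$. Let $N_0$ be the intersection of all subgroups of $G$ of index at most $q+1$. It is normal, and it has finite index because $G$ is finitely generated. In each coset of $N_0$ choose an element generating a small subgroup, using Lemma \ref{basic}(4). Apply Lemma \ref{piece} to each of these cyclic subgroups. We call the resulting pieces \emph{compulsory}.

\begin{proposition}\label{alt}
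Let $Z$ be a disjoint union of pieces $(Z_1,z_1),\dots,(Z_c,z_c)$ which include the compulsory ones. For every sufficiently large $m$, and a set $\Lambda$ of size $m$, there is an even permutation $t$ of $\Omega=(\Omega_0\times\Lambda)\sqcup Z$, supported in the set of handles
\[U=(U_0\times\Lambda)\cup\{z_1,\dots,z_c\},\]
such that the image of $G$ acting on $\Omega^t$ contains the alternating group of $\Omega$.
\end{proposition}

\begin{proof}
Put $w=\psi(x,g_*)$ and $\beta=(2c+2)|\W(g_*)|$. By Lemma \ref{random}, we can let $F_2$ act on $\Lambda$ with image the alternating group, so that $w$ moves more than $2\beta+|Z|$ points. Let $t_0$ be the corresponding even permutation from the previous subsection. Obtain $t$ from $t_0$ by also exchanging $z_1,\dots,z_c$ with distinct points of $\{u_3\}\times\Lambda$. If $c$ is odd, exchange two further points of $\{u_3\}\times\Lambda$. Then $t$ is even and differs from $t_0$ at no more than $2c+2$ points.

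\emph{Transitivity.} Suppose that $u\in U$ and $ut\in U_0\times\Lambda$. There is a geodesic from $o$ to $fo$ whose first edge is dual to $W$, and the label of this edge takes $u$ to $ut$. By Proposition \ref{base}(1), the remaining labels and $f$ fix $ut$. So $u\ast f=ut$. Since each $z_j$ is exchanged with a point of $U_0\times\Lambda$, every cycle of $t$ lies in one orbit of $\Omega^t$. By Lemma \ref{reglue}(4), every such orbit is invariant under both $t$ and the old action. These together are transitive on $\Omega$.

\emph{Primitivity.} Let $\Phi=\{x\}\times\Lambda$. By Proposition \ref{base}(2), $(x,\lambda)\ast f_j=(x,\lambda a_j)$. So $\langle f_1,f_2\rangle$ preserves $\Phi$ and induces its alternating group. Take a $G$-invariant partition of $\Omega^t$ into blocks of size at least two. Either one block contains $\Phi$, or every block meets $\Phi$ at most once.

Suppose the latter. On $\Omega^{t_0}$, the element $g_*$ acts as $w$ on $\Phi$ and trivially on the rest of $\Omega_0\times\Lambda$. By Lemma \ref{reglue}(2), its action on $\Omega^t$ differs from this at no more than $\beta$ points. So it moves at most $\beta+|Z|$ points outside $\Phi$, and takes more than $\beta+|Z|$ points of $\Phi$ to different points of $\Phi$. The blocks of these points are distinct, and $g_*$ moves each of them off itself. Each contains a point outside $\Phi$, which is then moved by $g_*$. This is a contradiction.

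So one block contains $\Phi$. For $m\ge|Z|$ there are then at most $q+1$ blocks, and $N_0$ acts trivially on the set of blocks. Because the compulsory pieces are present, each coset of $N_0$ contains an element with a fixed point in $\Omega^t$. Hence every element of $G$ fixes a block. A transitive group on a finite set with more than one element contains an element without fixed points, so there is only one block.

The image of $G$ is thus primitive, of degree at most $(q+1)m$ and of order at least $m!/2$. For large $m$ we have $m!/2>4^{(q+1)m}$, and Theorem \ref{PS} applies.
\end{proof}

\section{Changing parity and degree}\label{parity}

The \emph{type} of a finite $G$-set is the pair consisting of its size modulo $2q$ and its sign character. It lies in the finite group $\mathbb Z/2q\times\operatorname{Hom}(G,\{\pm1\})$, and it is additive under disjoint unions. So the types of finite disjoint unions of pieces form a subgroup $\mathcal T$. If $m$ is even, then the $G$-set $\Omega^t$ of Proposition \ref{alt} has the same type as $Z$, by Lemma \ref{reglue}(2).

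\begin{lemma}\label{coprime}
For each prime $p$ dividing $2q$ there is a piece of size prime to $p$ on which $G$ acts through a perfect group.
\end{lemma}

\begin{proof}
Apply Proposition \ref{alt} with two copies of each compulsory piece and with $m$ large and even. The sign character is trivial, so the image of $G$ is $A_n$, where $n=qm+|Z|$. Replacing $m$ by $m+2$ changes $n$ by $2q$. So we may assume that the largest power $p^a$ dividing $n$ is at most $2q$, and hence at most $m$.

The group $G$ acts transitively, through $A_n$, on the subsets of $\Omega^t$ of size $p^a$. Their number $\binom n{p^a}$ is prime to $p$. Choose such a subset $J\subset U$. By Lemma \ref{reglue}(3), $C_G$ fixes $J$ and every element of $E_G$ moves $J$ off itself. So $J$ is a handle for the action on subsets.
\end{proof}

\begin{lemma}\label{types}
The group $\mathcal T$ contains $(n,\chi|_G)$ for every $n\in\mathbb Z/2q$.
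\end{lemma}

\begin{proof}
The pieces of Lemma \ref{coprime} have trivial sign character, and their sizes generate $\mathbb Z/2q$. It remains to find one piece with sign character $\chi|_G$, when this is non-trivial. Let $(Z,z)$ be the piece of odd size given by $p=2$. Let $G$ act diagonally on $Z\times\{\pm1\}$, using $\chi$ on the second factor. This action is transitive, as a perfect group has no quotient of order two. Its sign character is $(\chi|_G)^{|Z|}=\chi|_G$. Since $C\subset\ker\chi$, the point $(z,1)$ is a handle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{relative}]
The subgroup $H$ is small. Take the compulsory pieces and the piece which Lemma \ref{piece} provides for $H$ and $\gamma_1,\dots,\gamma_s$. Fix a residue $n_0$ modulo $2q$. Since $\mathcal T$ is a group, Lemma \ref{types} allows us to add further pieces so that the union $Z$ has type $(n_0,\chi|_G)$.

Every large $n$ congruent to $n_0$ is of the form $qm+|Z|$ with $m$ large and even. Proposition \ref{alt} gives an action on $n$ points with sign character $\chi|_G$ whose image contains $A_n$. By Lemma \ref{piece}, some point is fixed by $H$ and moved by every $\gamma_i$. There are only finitely many residues $n_0$, so this covers all sufficiently large $n$.
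\end{proof}

\end{document}
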